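\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}

\title[Hodge numbers modulo an integer]{A short solution of the construction problem for Hodge numbers modulo an integer in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Dobben de Bruyn and Paulsen proved that, over an algebraically closed field of positive characteristic, every Hodge diamond allowed by connectedness and Serre duality is realised modulo any integer $m\ge2$ by a smooth projective variety. We give a short proof, which needs neither resolution of singularities nor elementary transformations of vector bundles. The varieties are obtained from Serre's surface, an elliptic curve, and $\PP^1$ by products, hypersurface sections, and blowups of points and linear spaces.
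\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field. In every characteristic, the numbers $h^{p,q}(X)=\dim H^q(X,\Omega^p_X)$ obey two constraints:
\begin{enumerate}
\item $h^{0,0}(X)=1$, since $X$ is connected;
\item $h^{p,q}(X)=h^{n-p,n-q}(X)$, by Serre duality.
\end{enumerate}
Over $\CC$ there is a third one, the Hodge symmetry $h^{p,q}(X)=h^{q,p}(X)$. Serre \cite{serre} discovered that this can fail in positive characteristic.

That these constraints account for all universal linear relations is due to Kotschick and Schreieder \cite{KS} over $\CC$, and to van Dobben de Bruyn \cite{vDdB} in positive characteristic. Paulsen and Schreieder \cite[Thm.~2]{PS} showed that over $\CC$ any collection of integers obeying the three constraints is realised modulo $m$ by a single variety. Our purpose is to give a new proof of the counterpart in positive characteristic.

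\begin{thm}[van Dobben de Bruyn--Paulsen {\cite[Thm.~1]{vDdBP}}]\label{thm:main}
Fix an algebraically closed field $k$ of positive characteristic and integers $m\ge2$ and $n\ge0$. Suppose that the integers $a^{p,q}$, for $0\le p,q\le n$, satisfy $a^{0,0}=1$ and $a^{p,q}=a^{n-p,n-q}$. Then some smooth projective $k$-variety $X$ of dimension $n$ has
\[
h^{p,q}(X)\equiv a^{p,q}\pmod m\qquad(0\le p,q\le n).
\]
\end{thm}

The proofs in \cite{PS} and \cite{vDdBP} first arrange the boundary of the Hodge diamond and then correct its interior by blowups. In positive characteristic, some centres of these blowups must violate Hodge symmetry, and the main difficulty is to find them inside a blowup of a given variety. For this, \cite{vDdBP} uses embedded resolution of surfaces, Maruyama's elementary transformations, and Kleiman's Bertini theorem for vector bundles. That method also controls the interior within a fixed birational class \cite[Thm.~2]{vDdBP}, a separate statement that we neither use nor reprove.

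We divide the diamond instead into the \emph{middle} Hodge numbers, with $p+q=n$, and the \emph{lower} ones, with $p+q<n$. Then no asymmetric centres are needed. The proof has two steps.

First, the middle Hodge numbers can be prescribed freely, subject to duality. Given the lower ones, they are determined by the Euler characteristics $\chi(\Omega^p)$. A sufficiently ample hypersurface inherits its lower Hodge numbers from the ambient variety, while modulo $m$ it can be made to inherit its Euler characteristics from any smooth divisor, \emph{connected or not}. Disjoint unions of blowups of $\PP^n$ supply all possible values.

Second, the lower Hodge numbers come from products. Reduced modulo $m$ and truncated above degree $d$, the Hodge polynomials of varieties of all dimensions form a finite group. By induction and the first step, this group contains all polynomials of degree less than $d$ with constant term $1$. For $d\ge2$, these already generate every truncated polynomial with constant term $1$.

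Several ingredients come from earlier work. The division of the diamond into its lower part and the $\chi(\Omega^p)$ appears in \cite[\S1.2]{schreieder}, and the multiplicative structure of Hodge polynomials is the subject of \cite{KS,vDdB}. Blowing up points and linear spaces $m$ times over, so as to create subvarieties without changing the Hodge numbers modulo $m$, is taken from \cite[Lem.~6]{PS}. Our first step extends to all $p$ the way in which $\chi(\mathcal O)$ is adjusted in \cite[Lem.~2.7 and~3.2]{vDdBP}. The second has a precursor, for the boundary of the diamond, in the products of \cite[Lem.~3.3]{vDdBP}.

Section~\ref{sec:lemmas} lists the results we quote and proves the lemma on hypersurfaces. The two steps occupy Sections~\ref{sec:middle} and~\ref{sec:lower}.

\subsection*{Notation}
The field $k$ and the integer $m$ are as in Theorem~\ref{thm:main}, and all congruences are modulo $m$. Varieties are integral and defined over $k$. A \emph{smooth divisor} is an effective divisor that is smooth as a scheme; it may be disconnected or empty. For a smooth projective $k$-scheme $X$ we put
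\[
h(X)=\sum_{p,q}h^{p,q}(X)\,x^py^q\in\ZZ[x,y],\qquad
\chi^p(X)=\chi(\Omega^p_X)=\sum_q(-1)^qh^{p,q}(X).
\]

\section{Some lemmas on Hodge numbers}\label{sec:lemmas}

Apart from textbook material \cite{hartshorne}, we quote three facts. The first is the K\"unneth formula
\begin{equation}\label{eq:kuenneth}
h(X\times Y)=h(X)\,h(Y)
\end{equation}
for smooth projective varieties $X$ and $Y$. The second is the blowup formula: if $\tilde X$ is the blowup of $X$ along a smooth closed subvariety $Z$ of codimension $c\ge2$, then
\begin{equation}\label{eq:blowup}
h(\tilde X)=h(X)+\big(xy+\dots+(xy)^{c-1}\big)\,h(Z);
\end{equation}
see \cite[Cor.~IV.1.1.11]{gros} or \cite[Thm.~1.2]{RYYY}. We apply it only when $Z$ is a projective space. The third is the following example, which is our only use of the characteristic.

\begin{theorem}[Serre {\cite[Prop.~16]{serre}}; in this form, {\cite[\S1]{vDdB}}]\label{thm:serre}
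Some smooth projective surface $S$ over $k$ has $h^{1,0}(S)=0$ and $h^{0,1}(S)=1$.
\end{theorem}

The next lemma replaces an arbitrary smooth divisor by a connected one. Part~(1) is the usual deduction of weak Lefschetz from Serre vanishing, as in \cite[Lem.~2.4]{vDdBP}. We prove both parts together, since they come from the same two exact sequences.

\begin{lemma}\label{lem:hypersurface}
Let $A$ be a smooth projective variety of dimension $n+1\ge2$, and let $D\subseteq A$ be a smooth divisor. Then $A$ contains a smooth projective variety $X$ of dimension $n$ such that
\begin{enumerate}
\item $h^{p,q}(X)=h^{p,q}(A)$ for $p+q<n$;
\item $\chi^p(X)\equiv\chi^p(D)$ for $0\le p\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any smooth divisor $Y\subseteq A$ and any $p,e\ge0$, there are exact sequences
\begin{gather}
0\to\Omega^p_A(-(e+1)Y)\to\Omega^p_A(-eY)\to\Omega^p_A(-eY)|_Y\to0,\label{eq:restriction}\\
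0\to\Omega^{p-1}_Y(-(e+1)Y)\to\Omega^p_A(-eY)|_Y\to\Omega^p_Y(-eY)\to0.\label{eq:conormal}
\end{gather}
The second comes from the $p$-th exterior power of the conormal sequence, with $\Omega_Y^{-1}=0$. Taking Euler characteristics and telescoping gives
\begin{equation}\label{eq:chi}
\chi^p(Y)=\sum_{e=0}^p(-1)^e\Big(\chi\big(\Omega_A^{p-e}(-eY)\big)-\chi\big(\Omega_A^{p-e}(-(e+1)Y)\big)\Big).
\end{equation}
The right-hand side makes sense for any divisor class $Y$. Fix a very ample divisor $H$, and let $F_p(t)$ be its value at $D+tH$. Each term is a Hilbert polynomial evaluated at a multiple of $t$, so $F_p\in\QQ[t]$. Let $N\ge1$ be a common denominator of the coefficients of $F_0,\dots,F_n$.

Choose a multiple $t$ of $mN$ so large that $D+tH$ is very ample and
\begin{equation}\label{eq:vanishing}
H^q\big(A,\Omega^p_A(-e(D+tH))\big)=0\qquad(p\ge0,\ q\le n,\ 1\le e\le n+1).
\end{equation}
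This is possible by Serre vanishing and duality \cite[Thm.~III.7.6]{hartshorne}, applied to the finitely many bundles $\Omega^p_A(-eD)$. By Bertini's theorem there is a smooth $X\in|D+tH|$. Applying \eqref{eq:chi} to $X$ and to $D$ yields
\[
\chi^p(X)=F_p(t)\equiv F_p(0)=\chi^p(D),
\]
which is (2).

For (1), we show by induction on $p$ that both maps
\[
H^q\big(A,\Omega^p_A(-eX)\big)\to H^q\big(X,\Omega^p_A(-eX)|_X\big)\to H^q\big(X,\Omega^p_X(-eX)\big)
\]
are bijective when $p+q<n$ and $0\le e\le n-p$. It suffices that $H^q$ and $H^{q+1}$ vanish for the left-hand sheaves of \eqref{eq:restriction} and \eqref{eq:conormal}, with $Y=X$. For \eqref{eq:restriction} this holds by \eqref{eq:vanishing}. For \eqref{eq:conormal} it is trivial if $p=0$. If $p>0$ and $i\in\{q,q+1\}$, then $(p-1)+i<n$ and $e+1\le n-(p-1)$, so the induction hypothesis and \eqref{eq:vanishing} give
\[
H^i\big(X,\Omega^{p-1}_X(-(e+1)X)\big)\cong H^i\big(A,\Omega^{p-1}_A(-(e+1)X)\big)=0.
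\]
The case $e=0$ is (1). In particular $h^{0,0}(X)=1$, so $X$ is a variety.
\end{proof}

\section{Middle Hodge numbers}\label{sec:middle}

Here we reduce Theorem~\ref{thm:main} to realising the lower Hodge numbers on a variety of any larger dimension.

\begin{proposition}\label{prop:middle}
Let $n\ge1$, and let $(a^{p,q})_{0\le p,q\le n}$ be integers with $a^{p,q}=a^{n-p,n-q}$. Suppose that a smooth projective variety $A$ of dimension greater than $n$ satisfies $h^{p,q}(A)\equiv a^{p,q}$ for $p+q<n$. Then some smooth projective variety $X$ of dimension $n$ satisfies $h^{p,q}(X)\equiv a^{p,q}$ for all $0\le p,q\le n$.
\end{proposition}

Put $r=\lfloor n/2\rfloor$. Let $P_0=\PP^n$, and for $1\le s\le r$ let $P_s$ be the blowup of $\PP^n$ along a linear subspace $\PP^{s-1}$. These varieties will be the components of the divisor $D$.

\begin{lemma}\label{lem:matrix}
The matrix $\big(\chi^p(P_s)\big)_{0\le p,s\le r}$ is invertible over $\ZZ$.
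\end{lemma}

\begin{proof}
With $z=xy$, formula \eqref{eq:blowup} gives
\[
h(P_s)=\sum_{i=0}^nz^i+\sum_{i=1}^{n-s}z^i\cdot\sum_{j=0}^{s-1}z^j.
\]
As $p\le r\le n-s$, we get $\chi^p(P_s)=(-1)^p(1+\min(p,s))$. Remove the signs and replace each row $p\ge1$ by its difference with row $p-1$. The resulting matrix has entry $1$ for $s\ge p$ and $0$ for $s<p$, so its determinant is $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:middle}]
Applying Lemma~\ref{lem:hypersurface} repeatedly with $D=\varnothing$, we may assume that $\dim A=n+1$. By Lemma~\ref{lem:matrix}, there are $c_0,\dots,c_r\in\{0,\dots,m-1\}$ with
\begin{equation}\label{eq:target}
\sum_{s=0}^rc_s\,\chi^p(P_s)\equiv\sum_{q=0}^n(-1)^qa^{p,q}\qquad(0\le p\le r).
\end{equation}

For $0\le s\le r$, consider the following operation: blow up a point of $A$, and then, if $s\ge1$, blow up a linear $\PP^{s-1}$ in the exceptional divisor $\PP^n$. The strict transform of this $\PP^n$ is a divisor isomorphic to $P_s$. By \eqref{eq:blowup}, the operation adds to the Hodge polynomial a term depending only on $n$ and $s$. Perform it $m$ times for each $s$, at $m(r+1)$ distinct points. The resulting variety $\tilde A$ has $h(\tilde A)\equiv h(A)$, and it contains $m$ copies of each $P_s$ as divisors, all pairwise disjoint.

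Let $D\subseteq\tilde A$ consist of $c_s$ of the copies of $P_s$ for each $s$, and let $X\subseteq\tilde A$ be given by Lemma~\ref{lem:hypersurface}. The congruence $h^{p,q}(X)\equiv a^{p,q}$ holds for $p+q<n$ by part~(1), hence for $p+q>n$ by Serre duality. For $p\le r$, part~(2) and \eqref{eq:target} give
\[
\sum_{q=0}^n(-1)^qh^{p,q}(X)\equiv\chi^p(D)\equiv\sum_{q=0}^n(-1)^qa^{p,q}.
\]
The terms with $q\ne n-p$ cancel, leaving $h^{p,n-p}(X)\equiv a^{p,n-p}$. Serre duality extends this to $p>r$.
\end{proof}

\section{Lower Hodge numbers}\label{sec:lower}

It remains to construct the variety $A$ required in Proposition~\ref{prop:middle}. For $d\ge0$, consider the finite ring
\[
R_d=(\ZZ/m)[x,y]\big/(x,y)^{d+1}.
\]
Since $(x,y)$ is nilpotent in $R_d$, the elements with constant term $1$ form a finite multiplicative group $U_d$. The class of $h(A)$ in $U_d$ records the residues of the $h^{p,q}(A)$ with $p+q\le d$.

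\begin{proposition}\label{prop:lower}
Every element of $U_d$ is the class of $h(A)$ for smooth projective varieties $A$ of arbitrarily large dimension.
\end{proposition}

\begin{proof}
Let $G_d\subseteq U_d$ be the set of classes of smooth projective varieties of all dimensions. It contains $1$ and is closed under multiplication by \eqref{eq:kuenneth}. As $U_d$ is finite, $G_d$ is a subgroup. Taking the product with $(\PP^1)^{|U_d|}$ raises the dimension of a variety without changing its class, so it suffices to prove $G_d=U_d$.

We use induction on $d$. The group $U_0$ is trivial. The group $U_1\cong(\ZZ/m)^2$ is generated by $1+x+y$ and $1+y$, which are the classes of an elliptic curve and of the surface of Theorem~\ref{thm:serre}.

Let $d\ge2$. We claim that $G_d$ contains every polynomial $f=\sum_{p+q<d}b^{p,q}x^py^q$ with $b^{0,0}=1$. Complete its coefficients to a diamond of dimension $d$ by setting $b^{p,q}=0$ for $p+q=d$ and $b^{p,q}=b^{d-p,d-q}$ for $p+q>d$. By the induction hypothesis, some variety of dimension greater than $d$ has class $f$ in $U_{d-1}$. Proposition~\ref{prop:middle} therefore realises the whole diamond modulo $m$ by a variety of dimension $d$. Its class in $U_d$ is $f$, which proves the claim.

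Now let $w$ be a monomial of degree $d$. As $d\ge2$, we can write $w=uv$ with monomials $u$ and $v$ of degrees between $1$ and $d-1$. In $R_d$ we have
\[
(1+u)(1+v)=(1+u+v)(1+w).
\]
By the claim, $1+u$, $1+v$, and $1+u+v$ lie in the group $G_d$, and hence so does $1+w$. Finally, every element of $U_d$ can be written as
\[
f+\sum_wc_ww=f\cdot\prod_w(1+w)^{c_w},
\]
where $f$ is as in the claim, $w$ runs through the monomials of degree $d$, and the $c_w$ are non-negative integers. Thus $G_d=U_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=0$, take a point. For $n\ge1$, Proposition~\ref{prop:lower} with $d=n-1$ gives a smooth projective variety $A$ of dimension greater than $n$ with $h^{p,q}(A)\equiv a^{p,q}$ for $p+q<n$. Proposition~\ref{prop:middle} then gives $X$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:middle} and its proof are valid over $\CC$, and the theorem of Paulsen and Schreieder \cite[Thm.~2]{PS} follows from it by induction on $n$. Indeed, if $a^{p,q}=a^{q,p}$, then the row $p+q=n-1$ can serve as the middle row of a diamond of dimension $n-1$. So the induction hypothesis realises all $a^{p,q}$ with $p+q<n$ on a variety of dimension $n-1$. Its product with $(\PP^1)^{2|U_{n-1}|}$ is a suitable $A$.
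\end{remark}

\end{document}
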